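# The approximability of robust Challenge the Champ tournaments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhaskar, Chaudhary, Gupta, Jain and Seetharaman showed that the best worst-case value of a Challenge the Champ seeding with $p$ popular players is hard to approximate within $p^{1/2-\varepsilon}$, and easy to approximate within $p$. We close this gap up to a constant factor: every ratio below $p/4$ is NP-hard for every fixed $p\ge5$, and ratio $(p+3)/2$ is achievable. On a class containing their hard instances, we show that the threshold is $\Theta(\sqrt p)$. For adaptive seedings we give an exact formula for the optimum, replace their chromatic-number bound by a clique-number bound, and improve their ratio from $2$ to $4/3$.

## 1. The problem and the results

An instance is an oriented graph $D$ on $n$ players, with a set $P$ of $p\ge1$ *popular* players. An arc $x\to y$, read "$x$ *beats* $y$", means that $x$ is certain to win against $y$. A match between nonadjacent players can go either way. For $a\in P$, let $N(a)$ be the set of unpopular players that $a$ beats. Put $U=\bigcup_{a\in P}N(a)$ and $u=|U|$.

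A *seeding* is an ordering of the players. The first player becomes champion. Each later player, on its *turn*, challenges the champion, and the winner is the next champion. A match *scores* if a popular player wins it.

The *value* of a seeding, called VnaR in [1], is its minimum total score over all possible outcomes. Let $\mathrm{OPT}$ be the largest value of a seeding. Let $\mathrm{AOPT}$ be the largest score that can be guaranteed when each challenger is chosen after seeing the earlier results. A $\rho$-approximation guarantees at least $1/\rho$ times the relevant optimum.

### Previous results

Without uncertain matches, $\mathrm{OPT}=p+u-1$ [2]. In general, $\mathrm{OPT}\le \mathrm{AOPT}\le p+u-1$ [1]. To our knowledge, the best previous approximation results are the following, all from [1].

* OPT has a $p$-approximation. Unless P = NP, a $p^{1/2-\varepsilon}$-approximate seeding cannot be found in polynomial time, even when $\mathrm{OPT}=p+u-1$. The reduction has $n=p+p^3$, so this factor is $n^{1/6-\varepsilon}$ in terms of $n$.
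* Additive error $p^{1-\varepsilon}$ is impossible unless P = NP. Under ETH this improves to roughly $p/\log^2p$.
* Let $G_P$ be the graph of uncertain pairs within $P$. Given a proper $k$-colouring of $G_P$, an adaptive algorithm guarantees $p+u-k$. There is also an adaptive $2$-approximation.

### New results

All algorithms below are deterministic and run in polynomial time. Our main result determines the order of the best ratio as a function of $p$.

**Theorem 1.**

(a) For every fixed $p\ge5$ and $1\le\rho<p/4$, it is NP-hard to approximate OPT within $\rho$. This holds even if $D$ is acyclic and nobody beats a popular player. For $p=5$, additive error $cn$ is NP-hard for some constant $c>0$.

(b) OPT has a $(p+3)/2$-approximation.

Part (a) needs instances of a new kind. Call an instance *flat* if no unpopular player beats a member of $U$. All the hard instances of [1] are flat.

**Theorem 2.**

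(a) On flat instances, OPT has an $O(\min\{\sqrt p,n^{1/3}\})$-approximation. The same holds on all instances with $\mathrm{OPT}=p+u-1$.

(b) On flat instances, it is NP-hard to approximate OPT within $\sqrt p/9$, or within $n^{1/3}/12$.

A set of popular players *dominates* the union of their sets $N(a)$. Let $\kappa$ be the minimum size of a nonempty family of vertex-disjoint directed paths in $D[P]$ whose vertices dominate $U$. Single vertices count as paths.

**Theorem 3.**

(a) $\mathrm{AOPT}=p+u-\kappa$.

(b) An adaptive algorithm guarantees $p+u-\omega(G_P)$, where $\omega$ is the clique number. It needs no colouring.

(c) AOPT has an adaptive $4/3$-approximation, and is NP-hard to approximate within some constant greater than $1$.

## 2. Preliminaries

We regard uncertain matches as decided by an adversary. A *play* is a possible sequence of outcomes. In *eager* play, the challenger wins whenever possible. The adversary *holds* if it lets the champion win whenever possible. We use three immediate facts.

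* **(F1)** In any play, if $x$ beats $y$ and enters after $y$, then $y$ is never champion after the turn of $x$.
* **(F2)** In eager play, the champion after the turn of $y$ either is $y$ or beats $y$.
* **(F3)** While the adversary holds, each new champion beats the previous one.

The value of a seeding is computable by dynamic programming over pairs (position, champion). So hardness of approximating OPT also rules out finding approximate seedings. Appending players never lowers the value, so we often specify only a prefix.

The *trivial seeding* of [1] takes $a\in P$ with $|N(a)|$ largest and plays $a$, then $N(a)$, then the other popular players. Its value is at least $p-1+\max_a|N(a)|$.

## 3. Proof of Theorem 1

A popular player collects value by winning a run of matches against players it beats. The adversary may eliminate that player and make a member of the run champion. To recover, the seeding needs a chain of later players that removes this champion. We build a gadget for which it is hard to tell whether a long run can leave such chains intact.

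### 3.1 A hypergraph gap problem

A Label Cover instance is a bipartite graph with sides $X,Y$ and no isolated vertices, together with a map $\pi_{xy}:\Sigma\to\Sigma'$ for each edge. A labelling $\ell$ satisfies $xy$ if $\pi_{xy}(\ell(x))=\ell(y)$. For every $\gamma>0$ there are constant-size alphabets for which it is NP-hard to distinguish satisfiable instances from those in which every labelling satisfies at most a $\gamma$ fraction of the edges [3, 4].

The next lemma uses the biased long code, as in [5]. Stronger results of this type are known for uniform hypergraphs [5, 6]. The version we need has a short proof.

**Lemma 4.** For every rational $\varepsilon\in(0,1)$ there is $\delta>0$ for which the following is NP-hard. Given a hypergraph $(V,E)$ with nonempty, possibly repeated edges, and positive rational probability distributions $\mu$ on $V$ and $\nu$ on $E$, distinguish between:

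* **YES:** some $K\subseteq V$ with $\mu(K)\le\varepsilon$ meets every edge.
* **NO:** every $I\subseteq V$ with $\mu(I)\ge\varepsilon$ contains edges of total $\nu$-weight at least $\delta$.

*Proof.* Choose an integer $t$ with $(1-\varepsilon)^t<\varepsilon/2$, and take Label Cover with $\gamma=\varepsilon^2/(8t^2)$. Sample a triple $(x,y,x')$ by choosing a uniform edge $xy$ and then a uniform edge $x'y$ at $y$. Let $\beta$ be the distribution on subsets of $\Sigma$ that includes each label independently with probability $1-\varepsilon$.

Put $V=X\times2^\Sigma$ and $\mu(x,S)=\Pr[x]\,\beta(S)$. For each triple, consider all pairs of nonempty families $\mathcal F,\mathcal F'\subseteq2^\Sigma$ with
$$\pi_{xy}\Big(\bigcap\mathcal F\Big)\cap\pi_{x'y}\Big(\bigcap\mathcal F'\Big)=\emptyset .$$
For each such pair, create the hyperedge $(\{x\}\times\mathcal F)\cup(\{x'\}\times\mathcal F')$. A triple creates at least one hyperedge (take $\mathcal F=\mathcal F'=\{\emptyset\}$) and at most $M=2^{2^{|\Sigma|+1}}$. Define $\nu$ by dividing the probability of each triple equally among its hyperedges.

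If $\ell$ satisfies every edge, then $K=\{(x,S):\ell(x)\notin S\}$ has measure $\varepsilon$. It meets every hyperedge, since otherwise both projections above would contain $\ell(y)$.

Now suppose that no labelling satisfies more than a $\gamma$ fraction, and let $\mu(I)\ge\varepsilon$. Put $\mathcal F_x=\{S:(x,S)\in I\}$, and call $x$ *good* if $\beta(\mathcal F_x)\ge\varepsilon/2$. Then $x$ is good with probability at least $\varepsilon/2$. Given $y$, the vertices $x,x'$ are independent and identically distributed. So both are good with probability at least $\varepsilon^2/4$.

For good $x$, put $\Lambda_x=\bigcap\mathcal F_x$. Since $\beta(\mathcal F_x)\le(1-\varepsilon)^{|\Lambda_x|}$, we have $|\Lambda_x|\le t$. Label each $x$ uniformly from $\Lambda_x$. Label each $y$ by choosing a random edge $x'y$ and projecting an independent uniform element of $\Lambda_{x'}$. Use arbitrary labels when a list is empty or undefined. This labelling satisfies at most a $\gamma$ fraction in expectation, so
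$$\Pr\big[x,x'\text{ good and }\pi_{xy}(\Lambda_x)\cap\pi_{x'y}(\Lambda_{x'})\ne\emptyset\big]\le t^2\gamma=\varepsilon^2/8 .$$
Hence, with probability at least $\varepsilon^2/8$, the families $\mathcal F_x,\mathcal F_{x'}$ define a hyperedge of the triple. That hyperedge lies in $I$. Take $\delta=\varepsilon^2/(8M)$. ∎

### 3.2 The gadget

We compose a vertex–edge incidence graph with itself to constant depth. Incidence gadgets are used for weighted leafy arborescences in [7], and recursive composition is used for Steiner problems in [8].

Take an instance of Lemma 4 and let $h=\lceil1/(\varepsilon\delta)\rceil$. For a word $s=e_1\cdots e_j$ over $E$, put $\nu(s)=\prod_i\nu(e_i)$. The acyclic digraph $G$ has:

* a *connector* $z_s$ for every word $s$ of length at most $h$;
* a directed path $Q_{s,v}$ with $\lceil L\nu(s)\mu(v)/h\rceil$ vertices, for every word $s$ of length less than $h$ and every $v\in V$;
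* an arc from $z_s$ to the first vertex of $Q_{s,v}$;
* an arc from the last vertex of $Q_{s,v}$ to $z_{se}$, for every $e\ni v$.

Here $L=\lceil(B+2)/\varepsilon\rceil$, where $B$ is the number of connectors plus the number of paths. Since $h$ is constant, $G$ has polynomial size, and
$$|G|\le L+B\le(1+\varepsilon)L.$$
Let $z=z_\emptyset$ be the *root*, and let $C$ be the set of all vertices on the paths $Q_{s,v}$.

For $R\subseteq C$, call $x\in R$ *safe* if some directed path from $z$ to $x$ stays in $R$ once it enters $R$.

**Lemma 5.**

(a) In the YES case, the vertices of $G$ can be ordered so that the first $\lceil(1-\varepsilon)L\rceil$ lie in $C$, and every vertex except $z$ is beaten by a later vertex.

(b) In the NO case, every $R\subseteq C$ has at most $B+2\varepsilon L$ safe vertices.

*Proof.* (a) Let $R$ be the union of the paths $Q_{s,v}$ with $v\notin K$. Then $|R|\ge(1-\varepsilon)L$. List $R$ and then $G-R$, each in reverse topological order. A vertex of $Q_{s,v}$ is beaten by its predecessor on the path or by $z_s$, and that player comes later. A connector $z_{se}$ is beaten by the last vertex of $Q_{s,v}$ for some $v\in e\cap K$, which also comes later.

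(b) Call $s$ *live* if some path from $z$ to $z_s$ avoids $R$. For $|s|<h$, put $I_s=\{v:Q_{s,v}\cap R\ne\emptyset\}$.

Every path from $z$ to $z_{se}$ passes through $z_s$ and all of some $Q_{s,v}$ with $v\in e$. So if $se$ is live, then $s$ is live and $e\not\subseteq I_s$.

Let $w_j$ be the total $\nu$-weight of live words of length $j$. Let $b_j$ be the weight of those among them with $\mu(I_s)\ge\varepsilon$. The NO condition gives $w_{j+1}\le w_j-\delta b_j$. As $w_0=1$, it follows that $\sum_{j<h}b_j\le1/\delta$.

If $Q_{s,v}$ contains a safe vertex, then $v\in I_s$. Also $s$ is live, because the witnessing path passes through $z_s\notin R$. The number of safe vertices is therefore at most
$$B+\frac Lh\sum_{s\text{ live},\,|s|<h}\nu(s)\mu(I_s)\le B+\frac Lh\Big(\varepsilon h+\frac1\delta\Big)\le B+2\varepsilon L.\qquad∎$$

### 3.3 The reduction

Take copies $G_1,\dots,G_p$ of $G$. Write $C_i$ and $z^i$ for the copies of $C$ and $z$. Add directed paths $T_1,\dots,T_p$ with $L$ vertices each. All these players are unpopular. Finally add popular players $a_1,\dots,a_p$ and the following arcs:

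* $a_i$ beats all of $C_i$ and the first vertex of $T_i$;
* for $i\ge2$, the last vertex of $T_i$ beats $z^{i-1}$.

The digraph is acyclic, and nobody beats a popular player.

**YES case: $\mathrm{OPT}\ge p(1-\varepsilon)L$.** For $i=1,\dots,p$, let stage $i$ consist of $T_i$ in reverse order, then $a_i$, then $G_i$ in the order of Lemma 5(a).

Every unpopular player entering before $a_i$ is beaten by a later player who enters no later than $a_i$. By (F1), the champion after the turn of $a_i$ is popular. If it is $a_i$, it wins at least the next $(1-\varepsilon)L$ matches. Otherwise it is an earlier popular player, who has won all $L$ matches against $T_i$. So every stage scores at least $(1-\varepsilon)L$.

**NO case: $\mathrm{OPT}\le(4+3(p+1)\varepsilon)L$.** Fix any seeding and consider its eager play. Let $R_i$ be the set of members of $C_i$ who challenge $a_i$ and lose. Apart from these matches, $a_i$ wins at most two: its own challenge, and a match against the first vertex of $T_i$. Define safety in $G_i$ with respect to $R_i$.

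Let $a_f$ be the first popular player in the seeding. Let $x$ be the earliest unsafe member of $\bigcup_{i\ne f}R_i$. By Lemma 5(b), the eager score before the turn of $x$ is at most
$$|C_f|+p(2+B+2\varepsilon L)\le(1+\varepsilon+3p\varepsilon)L. \tag{1}$$
If there is no such $x$, then (1) bounds the whole eager score and we are done.

Suppose $x\in R_i$. With $G_0=\emptyset$, put
$$\Gamma=\{a_i\}\cup T_i\cup G_{i-1}\cup(G_i-z^i).$$
No arc leaves $\Gamma$, and $|\Gamma|\le(3+2\varepsilon)L$. Let $y$ be the last player before $x$ who is outside $\Gamma$. It exists because $a_f\notin\Gamma$ precedes $x$. The adversary now plays as follows.

1. It plays eagerly through the turn of $y$. By (F2), the resulting champion $c$ is outside $\Gamma$.
2. It lets $c$ win every match before the turn of $x$. This is possible because these challengers lie in $\Gamma$. At most $|\Gamma|$ of these matches score.
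3. It lets $x$ win against $c$. The only player outside $\Gamma$ who could beat $x$ is $z^i$, and an arc $z^i\to x$ would make $x$ safe. So this is possible too.
4. It holds for the rest of the tournament.

We claim that no match in step 4 scores. Otherwise, consider the first popular winner in step 4. By (F3), the successive champions form a directed path from this player to $x$, whose other vertices are unpopular. The popular player is not $a_i$, who entered before $x$. So the path enters $G_i$ at $z^i$ and then stays in $G_i$.

Write this part of the path as $z^i=x_m\to\dots\to x_0=x$. The players $x_0,\dots,x_m$ enter in this order, all after $a_i$. If $x_j\in R_i$, then in eager play every player between $a_i$ and $x_j$ loses to $a_i$. Hence $x_0,\dots,x_j\in R_i$. So the path stays in $R_i$ once it enters $R_i$. This makes $x$ safe, a contradiction.

The total score is thus at most the right side of (1) plus $|\Gamma|$, as claimed.

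The ratio between the YES and NO bounds tends to $p/4$ as $\varepsilon\to0$. For $p=5$ and small $\varepsilon$, their difference is at least $L/2$, while $n=O(L)$. This proves Theorem 1(a). ∎

### 3.4 The algorithm

We send some of the players beaten by $a$ ahead of $a$, as in Figure 1 of [1].

Partition $U$ into sets $U_i\subseteq N(a_i)$, numbering $P$ so that the sizes satisfy $d_1\ge\dots\ge d_p$. Put $m_{p+1}=0$ and $m_i=\lceil(d_i+m_{i+1})/2\rceil$ for $i=p,\dots,2$. By induction, $m_i\le d_i$.

Play $a_1$ and then $U_1$. In stage $i=2,\dots,p$, play $m_i$ members of $U_i$, then $a_i$, then the rest of $U_i$.

If stage $i$ starts with a popular champion, then stages $i,\dots,p$ score at least $m_i$. Indeed, either that champion wins the first $m_i$ matches, or $a_i$ wins $1+d_i-m_i$ matches and ends the stage as champion. In the second case, backward induction gives at least $1+d_i-m_i+m_{i+1}\ge m_i$.

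By Chebyshev's sum inequality and $2^p\ge p+1$, the value is at least
$$d_1+m_2\ge\sum_{i=1}^p2^{1-i}d_i\ge(2-2^{1-p})\frac up\ge\frac{2u}{p+1}.$$
Let $v$ be the larger of this seeding's value and that of the trivial seeding. Then $\mathrm{OPT}\le(p-1)+u\le v+(p+1)v/2$. This proves Theorem 1(b). ∎

## 4. Proof of Theorem 2

### 4.1 Two tools

A *block* $(T,a,R)$ consists of a popular player $a$, the set $T$ of non-root vertices of an out-tree rooted at $a$, and a set $R\subseteq N(a)\setminus T$. To play it, send $T$ with children before parents, then $a$, then $R$.

**Lemma 6.** Play disjoint blocks $(T_i,a_i,R_i)$ consecutively, either at the start of the tournament or starting with a popular champion. They score at least $\min\{\min_i|T_i|,\ \sum_i|R_i|\}$.

*Proof.* If an incoming popular champion wins against all of $T_i$, we are done. Otherwise the champion after the turn of $a_i$ lies in $T_i\cup\{a_i\}$. By (F1) it is $a_i$, who wins against all of $R_i$ and starts the next block as champion. ∎

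We use the following theorem on confluent flows [9]. Suppose nonnegative vertex demands in a digraph can be routed fractionally to a set of sinks, with total flow at most $1$ through every vertex. Then one can find in polynomial time a flow that obeys the same bound, routes at least a third of the total demand, and uses at most one outgoing arc at each vertex.

**Lemma 7.** Let a digraph, a vertex set $S$ and positive integers $q,\lambda$ be given. Suppose there are $q$ disjoint out-trees rooted in $S$, each with at least $\lambda$ vertices. Then we can find at least $q/12$ disjoint out-trees rooted in $S$, each with at least $\lambda/12$ vertices.

*Proof.* For $A\subseteq S$, let $f(A)$ be the maximum flow from the sources $A$ when every vertex has capacity $\lambda$ and may absorb one unit. Maximum flow is a monotone submodular function of the source set [10]. The assumed trees give a set of $q$ sources with $f\ge q\lambda$. So the greedy $(1-1/e)$-approximation [11] finds $A$ with $|A|\le q$ and $f(A)\ge q\lambda/2$.

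Shorten the flow paths so that they meet $A$ only at their starts. Reverse all arcs, scale by $1/\lambda$, and apply the confluent flow theorem. Undoing the reversal and scaling gives at most $q$ disjoint out-trees rooted in $A$. Each absorbs at most $\lambda$ units, and together they absorb at least $q\lambda/6$.

Trees absorbing less than $\lambda/12$ account for at most $q\lambda/12$ units. So at least $q/12$ trees absorb at least $\lambda/12$ units, and each has at least that many vertices. ∎

### 4.2 The algorithm

Let $q=\lceil\sqrt p\,\rceil$.

**Proposition 8.** Let $g$ be a positive integer and $\lambda=qg$. In a flat instance with $\mathrm{OPT}>9q\lambda$, we can find a seeding of value at least $\lambda/48$.

*Proof.* Note that $pg\le q\lambda$. We may assume that $\lambda\ge24$ and that every popular player has out-degree less than $\lambda$, since otherwise the trivial seeding suffices.

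By flatness, all in-neighbours of a member of $U$ are popular. Call it *shared* if it has at least two in-neighbours. Otherwise call it *private*, and call its only in-neighbour its *owner*.

**Case 1: there are at least $3q\lambda$ shared players.**

For each $a\in P$ in turn, reserve a set $T_a$ of $g$ unreserved members of $N(a)$, or all of them if fewer remain. At least $2q\lambda$ shared players stay unreserved, and each of their in-neighbours $a$ has $|T_a|=g$.

Regard each of these shared players as an edge joining two of its in-neighbours. Greedily find a cut of this multigraph containing at least half the edges, and keep exactly $q\lambda$ cut edges. On each side, start with singleton groups and merge two groups whenever their total degree is at most $\lambda$. At the end any two groups on a side have total degree above $\lambda$, so each side has fewer than $2q$ groups.

Repeatedly select two unused groups, one from each side, with the most edges between them. After $t\le q/4$ selections, at least $q\lambda-2t\lambda\ge q\lambda/2$ edges join unused groups. The next pair therefore has at least $q\lambda/(8q^2)=g/8$ edges. We obtain at least $q/4$ such pairs.

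Process these pairs $(A,A')$ one at a time. For $a\in A$, let $R_a$ be the set of edges from $a$ to $A'$. Play the blocks $(T_a,a,R_a)$ with $R_a\neq\emptyset$, and then play $A'$. By (F1), the champion is now popular. By Lemma 6, each pair scores at least $g/8$. The total is at least $\lambda/32$.

**Case 2: there are fewer than $3q\lambda$ shared players.**

Call a popular player *heavy* if it owns at least $2g$ private players. We first show that there are $q$ disjoint out-trees with heavy roots and more than $\lambda$ vertices each.

Fix an optimal seeding. Call a private player *exposed* if its owner is heavy and enters before it. List the exposed players in order as $x_1,x_2,\dots$.

In eager play, the challenger in a scoring match is popular, shared, private with a non-heavy owner, or exposed. The first three types number at most $p+3q\lambda+2gp\le6q\lambda$. So there are more than $2q\lambda$ exposed players. Moreover:

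> $(*)$ Let $j\le2q\lambda$. Suppose the play before $x_j$ is eager, except possibly in its last $\lambda$ matches. Then the champion facing $x_j$ is its owner.

Otherwise $x_j$ could win this match and all later ones. The total score would be at most $6q\lambda+2q\lambda+\lambda<\mathrm{OPT}$, a contradiction.

For $j\in\{2\lambda,4\lambda,\dots,2q\lambda\}$, let $X_j$ consist of the players after $x_{j-2\lambda}$ up to and including $x_j$. For $j=2\lambda$, start at the beginning of the seeding. These $q$ sets are disjoint.

In eager play, the champion after the turn of $x_{j-\lambda}$ is its owner, by $(*)$. That player beats everyone who has entered since it did, and has out-degree less than $\lambda$. So it lies in $X_j$. Hence all later eager champions up to the turn of $x_j$ lie in $X_j$, including the owner $a$ of $x_j$.

Let $\Gamma$ be the set reachable from $a$ in $D[X_j]$, and suppose $|\Gamma|\le\lambda$. Since $x_j\in\Gamma$, one of the $\lambda$ players just before $x_j$ is outside $\Gamma$. Let $y$ be the last such player. It enters no earlier than $x_{j-\lambda}$. So $y$ and the eager champion $c$ after its turn both lie in $X_j$.

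By (F2), $c\notin\Gamma$, so no member of $\Gamma$ beats $c$. The adversary can therefore keep $c\neq a$ as champion until $x_j$ enters, contradicting $(*)$. Thus $|\Gamma|>\lambda$, and each $X_j$ contains one of the required trees.

Lemma 7 now finds at least $q/12$ disjoint trees with heavy roots and at least $\lambda/12$ vertices each. For each root $a$, choose $2g$ private players that it owns. Each of them is either a child of $a$ or outside all the trees. Let $R_a$ consist of the $g$ with the smallest subtrees, counting size zero for those outside the trees.

Delete these subtrees, and let $T_a$ be the remaining non-root vertices. At most half the non-root vertices are deleted, so $|T_a|\ge(\lambda/12-1)/2\ge\lambda/48$. The blocks $(T_a,a,R_a)$ are disjoint, and $\sum_a|R_a|\ge\lambda/12$. Lemma 6 finishes the proof. ∎

*Proof of Theorem 2(a).* Run this construction for $g=1,\dots,n$, discarding runs that fail. Return the best seeding found, including the trivial one.

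If $\mathrm{OPT}\le9q^2$, the trivial seeding is an $O(1)$-approximation (it is optimal when $p=1$). Otherwise, the largest $g$ with $\mathrm{OPT}>9q^2g$ satisfies $\mathrm{OPT}\le18q\lambda$. So the ratio is $O(\sqrt p)$. For $p\ge2$ it is also at most $n/(p-1)$, and hence it is $O(n^{1/3})$.

Now take any instance with $\mathrm{OPT}=p+u-1$. By Theorem 3(a), proved independently below, a single path in $D[P]$ dominates $U$. Play this path backwards, following each $a$ by the unplayed members of $N(a)$, and then play the remaining popular players. This attains $p+u-1$ without using any arc between unpopular players.

Deleting those arcs thus gives a flat instance with the same optimum. Run the algorithm on it. Restoring the arcs only restricts the adversary, so the guarantee carries over. ∎

### 4.3 The matching lower bound

Given a digraph $H$ with distinct vertices $s_1,t_1,s_2,t_2$, it is NP-complete to decide whether there are vertex-disjoint paths from $s_1$ to $t_1$ and from $s_2$ to $t_2$ [12]. As in the longest-path reduction of [13], we connect many copies of $H$.

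Subdivide the arcs so that $H$ is oriented, and delete the arcs entering $s_2$. Let $q=|H|$ and $p=q^2$. Take $p$ copies of $H$, all unpopular. Add popular players $a_1,\dots,a_p$, the arcs $t_1^i\to a_i\to s_2^i$, and the arcs $t_2^i\to s_1^{i+1}$ for $i<p$. Give each $a_i$ its own $q$ unpopular *leaves*, which it beats and owns. The instance is flat, and $n=q^2(2q+1)\le3q^3$.

If the two paths exist, one directed path contains all the $a_i$. Play it backwards, following each $a_i$ by its leaves. The value is at least $q^3$.

Suppose they do not exist. Then no directed path contains three popular players, because entering and leaving the middle one would give the two disjoint paths in its copy of $H$.

Fix a seeding. For each $a_i$, take the first of its leaves that enters after it, if there is one. List these leaves in order as $x_1,\dots,x_m$. The eager score before $x_{3q}$, or in total if $m<3q$, is at most $2p+3q\cdot q=5q^2$.

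If $m\ge3q$, one of the $q$ disjoint intervals from $x_{3j-2}$ to $x_{3j}$, for $j\le q$, has at most $n/q\le3q^2$ players. The adversary plays eagerly before this interval and then holds. By (F3), the three listed leaves in the interval cannot all face their owners. The first one that does not can win that match and every later match.

Hence $\mathrm{OPT}\le8q^2$. The gap is $q/8$, which exceeds both $\sqrt p/9$ and $n^{1/3}/12$. This proves Theorem 2(b). ∎

## 5. Proof of Theorem 3

**(a) Lower bound.** We extend the adaptive strategy of [1]. Take any $k\ge1$ disjoint paths in $D[P]$ that dominate $U$. Assign each member of $U$ to a path vertex that beats it.

For the first path $v_t\to\dots\to v_1$, send $v_1$, its assigned players, $v_2$, its assigned players, and so on. All these matches score.

For each later path, send only the assigned players of $v_1,v_2,\dots$, in that order, until one of them wins or they run out. If a player assigned to $v_j$ wins, send $v_j$ and its remaining assigned players. Then continue with $v_{j+1},\dots,v_t$ as on the first path. At most one match for this path fails to score, and the final champion is popular.

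Finally, send the unused popular players. Of the $p+u-1$ matches played so far, at most $k-1$ fail to score. The strategy therefore guarantees
$$p+u-k. \tag{2}$$

**Upper bound.** The adversary lets the unpopular player win every uncertain match against a popular player. It lets the champion win every uncertain match between popular players.

Let $S$ be the set of popular players who are ever champion. If $S=\emptyset$, the score is zero. Otherwise, the maximal sequences of consecutive popular champions partition $S$ into some number $k\ge1$ of directed paths.

The score is the number of players eliminated by popular players. The last champion of each sequence is not among them. Every unpopular player among them lies in $N(S)=\bigcup_{a\in S}N(a)$. So the score is at most $p-k+|N(S)|$.

Adding at most $u-|N(S)|$ single-vertex paths gives a dominating family. Hence $\kappa\le k+u-|N(S)|$, and the score is at most $p+u-\kappa$.

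**(b)** The Gallai–Milgram theorem [14] partitions any digraph into at most $\alpha$ directed paths, where $\alpha$ is its independence number. Its standard proof is a polynomial-time algorithm (see [15]). The independent sets of $D[P]$ are the cliques of $G_P$. Now apply (2).

**(c)** We may assume $U\ne\emptyset$. We construct a dominating family of $k$ disjoint paths with
$$4k\le p+u+3\kappa. \tag{3}$$
By (2) and part (a), this guarantees $\frac34\mathrm{AOPT}$.

*Phase 1.* Call a path in $D[P]$ *short* if it has at most two vertices. While some short path dominates at least three new players, choose one that dominates the most. The chosen paths may overlap.

Let $k_3$ count the choices with exactly three new players, and $k_4$ the other choices. Let $U'$ be the set left undominated, and $u'=|U'|$. Then
$$3k_3+4k_4+u'\le u. \tag{4}$$

For the analysis, fix an optimal family of $\kappa$ paths. Assign each member of $U'$ to a vertex of that family that beats it. Let $r(a)$ be the number assigned to $a\in P$. Since Phase 1 has ended, $r(a)\le2$, and $r(a)+r(b)\le2$ whenever $a\to b$. Let $n_i$ count the popular players with $r=i$.

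Each choice counted by $k_3$ contains a vertex that dominates at least two of its three new players. Mark one such vertex. The $k_3$ marked vertices are distinct and have $r=0$. None is adjacent to a vertex with $r=2$, since that arc would have dominated four new players at the time of the choice.

A vertex with $r=2$ either ends its optimal path or is followed on it by an unmarked vertex with $r=0$. So $n_2\le\kappa+n_0-k_3$. As $u'=n_1+2n_2=p+n_2-n_0$, we get
$$u'+k_3\le p+\kappa. \tag{5}$$

*Phase 2.* We use Gallai's reduction from path packing to matching, in its directed form (compare [16]). Build an undirected graph on $U'\cup\{a^-,a^+:a\in P\}$ with these edges:

* $a^-a^+$ for every $a\in P$, forming a matching $M_0$;
* $a^+b^-$ for every arc $a\to b$ of $D[P]$;
* $xa^-$ and $xa^+$ for every $x\in N(a)\cap U'$;
* $xy$ whenever $x,y\in U'$ have a common popular in-neighbour.

An $M_0$-augmenting path joins two members of $U'$. If it is a single edge, one popular vertex dominates both. Otherwise its interior traces a directed path in $D[P]$ that dominates both. The symmetric difference of $M_0$ and a maximum matching contains a largest family of vertex-disjoint augmenting paths. Let its size be $m$.

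We have $m\ge(u'-\kappa)/2$. To see this, pair the two players assigned to each vertex with $r=2$ by a single edge. On each optimal path, group the vertices with $r=1$ into consecutive pairs, and join their assigned players along the subpath between them. These augmenting paths are disjoint and miss at most one player per optimal path.

Take the $m$ directed paths found, and a single dominating vertex for each unpaired member of $U'$. This gives at most $u'-m\le(u'+\kappa)/2$ paths.

The paths traced by interiors of augmenting paths are disjoint. All other paths from either phase are short. Add the short paths one at a time, omitting vertices already used. What remains of a short path is a path or is empty. We obtain a disjoint dominating family with
$$k\le k_3+k_4+(u'+\kappa)/2.$$
Together with (4) and (5), this gives (3).

*Hardness.* Given a cubic graph, make its vertices popular and its edges unpopular. Let each vertex beat its incident edges, with no other arcs. Then $\kappa$ is the vertex cover number, $\kappa\ge p/2$, and $\mathrm{AOPT}=5p/2-\kappa$. A $(1+\eta)$-approximation of AOPT would thus approximate $\kappa$ within $1+O(\eta)$. Vertex cover in cubic graphs is APX-hard [17], which completes the proof. ∎

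## 6. What remains open

The best non-adaptive ratio lies between $p/4$ and $(p+3)/2$, and we do not determine the leading constant. The reduction in Theorem 1 is polynomial for each fixed $p$, but its exponent grows with $p$. In terms of $n$ alone, the threshold for general instances lies between $\Omega(n^{1/3})$, by Theorem 2(b), and $O(n^{1/2})$, by the trivial seeding.
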